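\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[mathcal]{euscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\id{\mathrm{id}}

\begin{document}

\title{On untwisting the $q$-tensor product of Cuntz algebras without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $q$-tensor product $\mathcal O_n\otimes_q\mathcal O_m$ of two Cuntz algebras, $|q|=1$. Kuzmin, Ostrovskyi, Proskurin and Yakymiv deduced from the Kirchberg--Phillips theorem that it is isomorphic to $\mathcal O_n\otimes\mathcal O_m$. We derive this directly from the defining relations, by means of two explicit formulas and Elliott's intertwining argument. The proof needs no K-theory, no Rieffel deformation and no structural information about the twisted algebra. We also give a short verification of their untwisting formula for $|q|<1$.
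\end{abstract}

\section{Introduction}

\textbf{1.} A basic question about a $C^*$-algebra given by deformed commutation relations, such as the Wick relations of \cite{jsw}, is whether it depends on the parameter of deformation. Both answers occur. Two isometries with $s_1^*s_2=qs_2s_1^*$, $|q|<1$, always generate the same universal $C^*$-algebra, see \cite{jps}. Two $q$-commuting unitaries generate a non-commutative torus, whose isomorphism class varies with $q$, see \cite{rieff}.

Let $n,m\ge 2$ and $|q|\le 1$. Following \cite{kopy}, denote by $\mathcal E_{n,m}^q$ the universal unital $C^*$-algebra with generators $s_j$, $t_r$ and relations
\begin{equation}\label{rel}
s_i^*s_j=\delta_{ij}\mathbf 1,\quad t_r^*t_l=\delta_{rl}\mathbf 1,\quad s_j^*t_r=q\,t_rs_j^*,
\end{equation}
where $i,j=\overline{1,n}$ and $r,l=\overline{1,m}$. For $|q|=1$, the algebra $\mathcal O_n\otimes_q\mathcal O_m$ is the quotient of $\mathcal E_{n,m}^q$ by the ideal generated by $\mathbf 1-\sum_j s_js_j^*$ and $\mathbf 1-\sum_r t_rt_r^*$.

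Kuzmin, Ostrovskyi, Proskurin and Yakymiv \cite{kopy} showed that $\mathcal E_{n,m}^q\simeq\mathcal E_{n,m}^0$ for $|q|<1$ and, as their main result for $|q|=1$, that
\begin{equation}\label{main}
\mathcal O_n\otimes_q\mathcal O_m\simeq\mathcal O_n\otimes\mathcal O_m .
\end{equation}
To get \eqref{main}, they prove that the left-hand side is nuclear, simple and purely infinite, identify it with a Rieffel deformation, build a unit-preserving KK-equivalence from Connes--Thom elements, and apply the classification theorem of Kirchberg and Phillips \cite{kirch,phil}. The later version with Weber \cite{kopwy} treats multiparameter twists, again by classification. One can also take the K-theory from the work of Kumjian, Pask and Sims on twisted higher-rank graph algebras \cite{kps}, but the last step remains the same. We know of no earlier proof of \eqref{main} that avoids classification.

\medskip\noindent
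\textbf{2.} In this paper we prove \eqref{main} for all $n,m\ge2$ and $|q|=1$ by a direct construction, see Theorem \ref{thm_main}. If a unitary $z\in\mathcal O_n$ satisfies $zs_jz^*\approx qs_j$, then the substitution $t_r\mapsto zt_r$ turns commuting generators into almost $q$-commuting ones. So we have to find such unitaries, and to show that the substitutions converge, up to inner automorphisms, as the error tends to zero. One estimate, Proposition \ref{prop_hom}, does both.

We quote two results: Elliott's intertwining argument (Proposition \ref{elliott}), and the nuclearity of $\mathcal O_n$ \cite{cun}, which serves only to write $\otimes$ for $\otimes_{\max}$. Nuclearity, simplicity and pure infiniteness of $\mathcal O_n\otimes_q\mathcal O_m$ are not used, and become consequences of \eqref{main}.

The case $|q|<1$ is settled in Section \ref{small}, which is independent of the rest. The formula there is the one from \cite{kopy}; only its verification is shortened.

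\medskip\noindent
\textbf{3.} Let us indicate where the ideas come from. The general plan is that of Phillips \cite[Section 2 and Proposition 1.3.7]{phil}, who attributes part of it to Kirchberg: homotopy implies approximate unitary equivalence, and therefore almost multiplicative maps can be made to converge. In \cite{phil} this rests on Kirchberg's absorption theorems. Approximate unitary equivalence of homomorphisms from Cuntz algebras was established by R{\o}rdam \cite{ror93} using the Rokhlin property of the shift \cite{bkrs}. Our Lemma \ref{lem_path} is a special case of known results of this kind, cf.\ \cite[Section 2.2]{phil}.

The individual devices are also familiar. Non-overlapping words and absorption of the complement of an isometry go back to Cuntz \cite{cun,cunK}. Shifting along a direct sum of points of a homotopy is a standard trick, see e.g.\ \cite{dad}. Averaging of orthogonal isometries is common in the study of group actions, cf.\ \cite{gs}. Our contribution is to combine them into formulas \eqref{V} and \eqref{w}, which here replace both the Rokhlin property and the absorption theorems.

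\section{The case $|q|<1$}\label{small}

Let $s_1,\dots,s_n$ be elements of a unital $C^*$-algebra $D$ with $s_i^*s_j=\delta_{ij}\mathbf 1$. Then $\lambda(x)=\sum_j s_jxs_j^*$ is a $*$-endomorphism of $D$, and the element $c=(\mathbf 1-|q|^2\lambda(\mathbf 1))^{1/2}$ is invertible. Since $\|q\lambda\|<1$, the formulas
\begin{equation}\label{subst}
v=(t-q\lambda(t))\,c^{-1},\qquad t=\sum_{k=0}^\infty q^k\lambda^k(vc)
\end{equation}
define mutually inverse bijections of $D$.

\begin{lemma}\label{lem_small}
Let $t_r$ and $v_r$, $r=\overline{1,m}$, be related by \eqref{subst}. Then $\{s_j,t_r\}$ satisfies \eqref{rel} if and only if $s_j^*v_r=0$ and $v_r^*v_l=\delta_{rl}\mathbf 1$ for all $j,r,l$.
\end{lemma}

\begin{proof}
One has $s_j^*v_rc=s_j^*t_r-qt_rs_j^*$, so the two sets of mixed relations are equivalent. Suppose that they hold. Then $v_r^*\lambda(x)=0$ for all $x$, and $t_r=v_rc+q\lambda(t_r)$ gives $t_r^*t_l=cv_r^*v_lc+|q|^2\lambda(t_r^*t_l)$. Thus
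\[
(\id-|q|^2\lambda)(t_r^*t_l-\delta_{rl}\mathbf 1)=c\,(v_r^*v_l-\delta_{rl}\mathbf 1)\,c,
\]
where both $\id-|q|^2\lambda$ and $c$ are invertible.
\end{proof}

\begin{theorem}[\cite{kopy}]
If $|q|<1$, then $\mathcal E_{n,m}^q\simeq\mathcal E_{n,m}^0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_small}, formulas \eqref{subst} define homomorphisms in both directions that preserve the $s_j$. These homomorphisms respect $\lambda$ and $c$, hence respect \eqref{subst}, so both compositions fix the generators.
\end{proof}

\section{The case $|q|=1$}

\subsection{Auxiliary results}\label{aux}

By a \emph{Cuntz family} we mean a finite family of isometries whose range projections add up to $\mathbf 1$; these projections are then pairwise orthogonal. In Subsections \ref{aux} and \ref{homotopy} we fix a unital $C^*$-algebra $D$ with Cuntz families $\{s_j\}_{j=1}^n$ and $\{t_r\}_{r=1}^m$ such that
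\begin{equation}\label{qcomm}
t_rs_j=q\,s_jt_r,\qquad j=\overline{1,n},\ r=\overline{1,m}.
\end{equation}
We keep $m\ge2$, but in these two subsections we allow $n=1$. Put
\[
\lambda(x)=\sum_{j=1}^n s_jxs_j^*,\qquad \sigma(x)=\sum_{r=1}^m t_rxt_r^*.
\]
These are unital $*$-endomorphisms of $D$ with $\lambda(x)s_j=s_jx$ and $\sigma(x)t_r=t_rx$.

For Cuntz families, \eqref{qcomm} is equivalent to the mixed relations in \eqref{rel}, because each is equivalent to $t_r=q\lambda(t_r)$. Indeed, multiply the former by $s_j^*$ on the right, or the latter by $s_j$ on the left, and sum over $j$. For the converse, multiply by $s_j$ on the right, or by $s_j^*$ on the left. Hence $\mathcal O_n\otimes_q\mathcal O_m$ is the universal $C^*$-algebra generated by two Cuntz families satisfying \eqref{qcomm}, and $\mathcal O_n\otimes_1\mathcal O_m=\mathcal O_n\otimes_{\max}\mathcal O_m=\mathcal O_n\otimes\mathcal O_m$.

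Write $\Lambda_m$ for the set of finite words in the letters $1,\dots,m$, and $t_\mu=t_{\mu_1}\cdots t_{\mu_k}$ for $\mu\in\Lambda_m$ of length $|\mu|=k$. From $t_r=q\lambda(t_r)$ we get
\[
\lambda\sigma=\sigma\lambda,\qquad \lambda(t_\mu)=\overline q^{\,|\mu|}t_\mu .
\]
In particular, the projections $t_\mu t_\mu^*$ are fixed by $\lambda$, so they commute with $C^*(s_1,\dots,s_n)$.

We apply $\lambda$ and $\sigma$ to matrices over $D$ entrywise. For unitaries $u\in M_k(D)$, $v\in M_l(D)$ and an $l\times k$ matrix $x$, put
\[
\Delta_{v,u}(x)=\max\bigl\{\|v\sigma(x)u^*-x\|,\ \|\lambda(x)-x\|\bigr\}.
\]
This is a seminorm, and for contractions $x$, $y$ of suitable sizes one has
\begin{equation}\label{leibniz}
\begin{gathered}
\Delta_{u,u}(\mathbf 1)=0,\qquad \Delta_{u,v}(x^*)=\Delta_{v,u}(x),\\
\Delta_{v,u}(xy)\le\Delta_{v,u'}(x)+\Delta_{u',u}(y).
\end{gathered}
\end{equation}
The last inequality follows from $v\sigma(xy)u^*=(v\sigma(x)u'^*)(u'\sigma(y)u^*)$ and $\lambda(xy)=\lambda(x)\lambda(y)$.

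Finally, we recall Elliott's intertwining argument \cite{ell}.

\begin{proposition}[{\cite[Corollary 2.3.4]{ror02}}]\label{elliott}
Let $A$, $B$ be separable unital $C^*$-algebras, and let $\varphi\colon A\to B$, $\psi\colon B\to A$ be unital $*$-homomorphisms. If $\psi\varphi$ and $\varphi\psi$ are pointwise norm limits of inner automorphisms, then $A\simeq B$.
\end{proposition}

\subsection{From homotopy to approximate unitary equivalence}\label{homotopy}

Fix $N\in\mathbb N$ and $p\in\mathbb T$, and put $\varepsilon=3/\sqrt N$.

\begin{definition}
A unitary $u\in D$ is \emph{admissible} if it commutes with all $t_\mu t_\mu^*$, $\mu\in\Lambda_m$, and $\|\lambda(u)-pu\|\le N^{-2}$.
\end{definition}

We first construct an almost intertwining isometry. The estimate does not depend on the size of the matrix.

\begin{lemma}\label{lem_av}
Let $v,u_0,\dots,u_L$ be admissible, and $U=\mathrm{diag}(u_0,\dots,u_L)$. Then there is a $1\times(L+1)$ matrix $V$ over $D$ with $V^*V=\mathbf 1$ and $\Delta_{v,U}(V)\le\varepsilon$.
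\end{lemma}

\begin{proof}
Let $\omega=(1,\dots,1,2)$ be the word with $N$ ones followed by $2$, and let $e=t_\omega t_\omega^*$. Then $\sigma^k(e)=\sum_{|\nu|=k}t_{\nu\omega}t_{\nu\omega}^*$ commutes with $v$. If $1\le|\nu|\le N$, the $(N+1)$-th letter of $\nu\omega$ is $1$, so $t_\omega^*t_{\nu\omega}=0$. Hence $e\,\sigma^k(e)=0$ for $k=\overline{1,N}$, and the projections $e,\sigma(e),\dots,\sigma^N(e)$ are pairwise orthogonal.

There are arbitrarily large $h\in\mathbb N$ with $|q^h-1|\le 1/N$. Take one for which there exist distinct words $\mu^{(0)},\dots,\mu^{(L)}$ of length $h$ beginning with $\omega$. Put
\[
Y_0=(t_{\mu^{(0)}},\dots,t_{\mu^{(L)}}),\qquad Y_{k+1}=v\sigma(Y_k)U^*.
\]
By induction, $Y_k^*Y_k=\mathbf 1$ and $\sigma^k(e)Y_k=Y_k$. So $Y_0,\dots,Y_N$ are isometries with orthogonal ranges, and
\begin{equation}\label{V}
V=\frac1{\sqrt N}\sum_{k=0}^{N-1}Y_k
\end{equation}
is an isometry. The difference $v\sigma(V)U^*-V=(Y_N-Y_0)/\sqrt N$ has norm at most $2/\sqrt N$.

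Further, $\lambda(Y_{k+1})=\lambda(v)\,\sigma(\lambda(Y_k))\,\lambda(U)^*$. By admissibility, this is within $2N^{-2}$ of $v\sigma(\lambda(Y_k))U^*$, since the factors $p$ and $\overline p$ cancel. Thus
\[
\|\lambda(Y_{k+1})-Y_{k+1}\|\le\|\lambda(Y_k)-Y_k\|+2N^{-2}.
\]
As $\lambda(Y_0)=\overline q^{\,h}Y_0$, we get $\|\lambda(Y_k)-Y_k\|\le 3/N$ for $k\le N$. Therefore $\|\lambda(V)-V\|\le 3/\sqrt N$.
\end{proof}

A homotopy, however long, allows us to pass from isometries to a unitary.

\begin{proposition}\label{prop_hom}
Suppose that $u$ and $v$ are joined by a continuous path of admissible unitaries. Then there is a unitary $w\in D$ with $\Delta_{v,u}(w)\le 36/\sqrt N$.
\end{proposition}

\begin{proof}
Choose points $u=u_0,u_1,\dots,u_L=v$ on the path with $\|u_{i+1}-u_i\|\le\varepsilon$, and let $U=\mathrm{diag}(u_0,\dots,u_L)$. Applying Lemma \ref{lem_av} twice, the second time to a $1\times1$ matrix, we get isometries $V=(V_0,\dots,V_L)$ and $W\in D$ with
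\[
\Delta_{u,U}(V)\le\varepsilon,\qquad \Delta_{v,u}(W)\le\varepsilon .
\]
Taking entries of $V$ gives $\Delta_{u,u}(V_0)\le\varepsilon$ and $\Delta_{u,v}(V_L)\le\varepsilon$. Let $S\in M_{L+1}(\mathbb C)$ be the shift matrix, with ones in the positions $(i+1,i)$ and zeros elsewhere. Then $\Delta_{U,U}(S)=\max_i\|u_{i+1}u_i^*-\mathbf 1\|\le\varepsilon$. Put
\begin{equation}\label{w}
\begin{gathered}
T=\mathbf 1-VV^*+VSV^*,\qquad R=\mathbf 1-WW^*+WV_0W^*,\\
w=RV_L^*+WT .
\end{gathered}
\end{equation}
Since $V$, $W$ and $V_0$ are isometries, one has
\begin{align*}
T^*T&=\mathbf 1-V_LV_L^*, & TT^*&=\mathbf 1-V_0V_0^*,\\
R^*R&=\mathbf 1, & RR^*&=\mathbf 1-W(\mathbf 1-V_0V_0^*)W^*.
\end{align*}
So $RV_L^*$ and $WT$ are partial isometries with complementary initial projections and complementary final projections. Hence $w$ is unitary. By \eqref{leibniz}, $\Delta_{u,u}(T)\le5\varepsilon$ and $\Delta_{v,v}(R)\le5\varepsilon$, whence $\Delta_{v,u}(w)\le 6\varepsilon+6\varepsilon=36/\sqrt N$.
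\end{proof}

\subsection{The isomorphism $\mathcal O_n\otimes_q\mathcal O_m\simeq\mathcal O_n\otimes\mathcal O_m$}

From now on $n,m\ge2$. We write $\lambda$ also for the endomorphism $x\mapsto\sum_js_jxs_j^*$ of $\mathcal O_n$, and regard elements of $\mathcal O_n$ as elements of $\mathcal O_n\otimes_q\mathcal O_m$ through the homomorphism $s_j\mapsto s_j$. The first application of Proposition \ref{prop_hom} provides the untwisting unitaries.

\begin{lemma}\label{lem_path}
For any $\theta\in\mathbb R$ and $\delta>0$ there is a continuous path of unitaries $y\colon[0,1]\to\mathcal O_n$ such that $y(0)=\mathbf 1$ and
\[
\|\lambda(y(x))-e^{-i\theta x}y(x)\|\le\delta,\qquad x\in[0,1].
\]
\end{lemma}

\begin{proof}
Take $D=C([0,1],\mathcal O_n)$. As the first Cuntz family take the single element $\mathbf 1$, and as the second one the constant functions $s_1,\dots,s_n$. They satisfy \eqref{qcomm} with $q=1$. The first endomorphism is the identity, and the second is $\lambda$ applied pointwise. The central unitaries $u_\tau(x)=e^{i\theta\tau x}\mathbf 1$, $\tau\in[0,1]$, are admissible for $p=1$ and every $N$. For large $N$, Proposition \ref{prop_hom} gives a unitary $w\in D$ with $\|e^{i\theta x}\lambda(w(x))-w(x)\|\le\delta/2$ for all $x$. Put $y(x)=w(x)w(0)^*$.
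\end{proof}

For finite tuples $a=(a_i)$, $b=(b_i)$ in a unital $C^*$-algebra, put
\[
d(a,b)=\inf_{w\text{ unitary}}\ \max_i\|wa_iw^*-b_i\|.
\]
This is a norm-continuous pseudometric, which vanishes on unitarily conjugate tuples. For a unitary $z\in\mathcal O_n$, consider in $\mathcal O_n\otimes_q\mathcal O_m$ the tuple
\[
g(z)=(s_1,\dots,s_n,\ zt_1,\dots,zt_m).
\]
It consists of two Cuntz families, and $g(\mathbf 1)$ is the tuple of generators. Here is the second application of Proposition \ref{prop_hom}.

\begin{corollary}\label{cor_d}
Let $p\in\mathbb T$, and let $z$, $z'$ be joined by a continuous path of unitaries $y(x)\in\mathcal O_n$ with $\|\lambda(y(x))-p\,y(x)\|\le N^{-2}$. Then $d(g(z),g(z'))\le36/\sqrt N$ in $\mathcal O_n\otimes_q\mathcal O_m$ for every $q\in\mathbb T$.
\end{corollary}

\begin{proof}
Elements of $\mathcal O_n$ commute with all $t_\mu t_\mu^*$, so the path is admissible. Take a unitary $w$ with $\Delta_{z',z}(w)\le36/\sqrt N$, and observe that
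\[
s_jw-ws_j=(\lambda(w)-w)s_j,\qquad z't_rw-wzt_r=(z'\sigma(w)z^*-w)\,zt_r.\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm_main}
Let $n,m\ge2$ and $|q|=1$. Then $\mathcal O_n\otimes_q\mathcal O_m\simeq\mathcal O_n\otimes\mathcal O_m$.
\end{theorem}

\begin{proof}
Put $A=\mathcal O_n\otimes_q\mathcal O_m$ and $B=\mathcal O_n\otimes_1\mathcal O_m$. We write $g_A(z)$ and $g_B(z)$ when the algebra matters.

$1$. Let $q=e^{i\theta}$. For $k\in\mathbb N$, take a path $y_k$ from Lemma \ref{lem_path} with $\delta=16^{-k}/2$, and put $z_k=y_k(1)$. Then $\|\lambda(z_k)-\overline qz_k\|\to0$. For $l\ge k$, the path $y_k(1-x)y_l(x)$ joins $z_k$ to $z_l$, and the path $y_k(x)y_l(x)^*$ joins $\mathbf 1$ to $z_kz_l^*$. They satisfy the hypothesis of Corollary \ref{cor_d} with $N=4^k$, for $p=\overline q$ and $p=1$ respectively. Hence, both in $A$ and in $B$,
\begin{equation}\label{est}
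d\bigl(g(z_k),g(z_l)\bigr)\le36\cdot2^{-k},\qquad d\bigl(g(z_kz_l^*),g(\mathbf 1)\bigr)\le36\cdot2^{-k}.
\end{equation}
The paths $y_k^*$ satisfy Lemma \ref{lem_path} for $-\theta$, so \eqref{est} also holds with $z_k^*$, $z_l^*$ in place of $z_k$, $z_l$.

$2$. By the first inequality in \eqref{est}, we can choose inductively unitaries $w_k\in B$ such that consecutive tuples $w_kg_B(z_k)w_k^*$ differ entrywise by less than $37\cdot2^{-k}$. These tuples converge to a pair of Cuntz families. The limit satisfies \eqref{qcomm}, because in $B$
\[
(z_kt_r)s_j-q\,s_j(z_kt_r)=(z_k-q\lambda(z_k))\,s_jt_r\to0 .
\]
In the same way we choose unitaries $v_k\in A$ such that $v_kg_A(z_k^*)v_k^*$ converges. The two limit families commute, because in $A$
\[
(z_k^*t_r)s_j-s_j(z_k^*t_r)=(\overline qz_k-\lambda(z_k))^*\,s_jt_r\to0 .
\]
The universal properties give unital $*$-homomorphisms $\varphi\colon A\to B$ and $\psi\colon B\to A$ with
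\[
\varphi(g_A(\mathbf 1))=\lim_{k\to\infty}w_k\,g_B(z_k)\,w_k^*,\qquad
\psi(g_B(\mathbf 1))=\lim_{l\to\infty}v_l\,g_A(z_l^*)\,v_l^* .
\]

$3$. Since $\psi(s_j)=\lim_lv_ls_jv_l^*$, we have $\psi(z)=\lim_lv_lzv_l^*$ for every $z\in\mathcal O_n$. Therefore
\[
\psi(g_B(z_k))=\lim_{l\to\infty}v_l\,g_A(z_kz_l^*)\,v_l^*,
\]
and the second inequality in \eqref{est} gives $d\bigl(\psi(g_B(z_k)),g_A(\mathbf 1)\bigr)\le36\cdot2^{-k}$. But $\psi\varphi(g_A(\mathbf 1))$ is the limit of unitary conjugates of the tuples $\psi(g_B(z_k))$, so
\[
d\bigl(\psi\varphi(g_A(\mathbf 1)),\,g_A(\mathbf 1)\bigr)=0 .
\]
As $g_A(\mathbf 1)$ generates $A$, the map $\psi\varphi$ is a pointwise limit of inner automorphisms. Exchanging $A$ with $B$ and $z_k$ with $z_k^*$, we get the same for $\varphi\psi$. By Proposition \ref{elliott}, $A\simeq B$.
\end{proof}

\end{document}
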